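# A Short Proof of Minimax Optimality for Sequential Tests of Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fauß, Zoubir and Poor characterized minimax optimal sequential tests for multiple hypotheses as optimal tests for least favorable distributions, the latter being read off a Bellman equation. A short proof of this characterization is given. It consists of a telescoping sum and a separating hyperplane, uses no derivatives of the cost function, and treats the weighted sum objective and the constrained objective at once. Examples on four points show that the original statement needs two corrections: the uncertainty sets must be replaced by their convex hulls, and ties must be broken suitably. For convex sets and in the absence of ties, the original conclusion is obtained unchanged.

## 1 Introduction

A sequential test saves samples by letting the data decide when to stop. When the model is wrong, both its run length and its error probabilities can deteriorate. Kiefer and Weiss [9] responded by minimizing the worst-case run length, and Huber [8] by minimizing the worst-case error probabilities.

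Fauß, Zoubir and Poor [6] combined the two aims for Markov processes with uncertain conditional distributions. Their main result, Theorem 8, asserts that the maximizers in a Bellman equation generate least favorable distributions, and that every optimal test for these distributions is minimax optimal. Their Theorem 7 concerns existence and uniqueness for the Bellman equation, and their Theorem 9 treats constraints on the error probabilities. All numbers refer to the arXiv version of October 2020.

The proof in [6] identifies the generalized derivatives of the cost function with performance metrics by means of set-valued integral equations. It then matches first-order conditions against a second system of integral equations. Neither step is needed here. The results are the following.

- The main result is derived from two short lemmas. The argument occupies Appendices A, B and D, and the second lemma also yields the constrained version.
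- Theorem 8 of [6] is false as printed, so it is proven in corrected form. The uncertainty sets are taken to be convex, which costs no generality because passing to convex hulls leaves the minimax problem unchanged. If ties occur, "every optimal test" must become "some optimal test".
- The Bellman equation is shown to have a least solution. Uniqueness, claimed in [6], can fail. It holds if the hypotheses are asymptotically distinguishable, and the main proof does not need it.

Related work is of two kinds. The first concerns the theorem itself. It is surveyed in [7] and applied to a nonparametric Kiefer–Weiss problem in [4], and that problem was recently solved by a different method in [5]. Both [4] and [5] find that randomization is essential, and the test in [5] tracks a statistic besides the likelihood ratio. This anticipates the role of ties below. No other proof of the general theorem appears to be available.

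The second kind supplies the tools, none of which is new. Obtaining minimax sequential procedures as Bayes procedures by convexity and compactness goes back to Wald [15]. The linear description of policies is the sequence form of game theory [14], and its compactness is familiar from randomized stopping times [1]. Tajer [12] uses the same description in change detection. The telescoping sum is the usual verification argument of dynamic programming; compare [10]. The separation step is a standard proof of Fan's minimax theorem [3], and a minimax theorem is applied to joint detection and estimation in [11]. Perturbing a least favorable distribution toward a competitor is an idea found in Verdú and Poor [13]. What is added here is their combination in Lemma 2, in particular inequality (B.1).

Section 2 sets up the problem, and Section 3 introduces the cost function. The theorems are stated in Section 4 and discussed in Section 5. Section 6 contains the counterexamples, and the appendices contain the proofs.

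## 2 Notation and Problem Formulation

### 2.1 Notation

Vectors $\mathbf z=(z_0,\dots,z_K)\in\mathbb R_{\ge0}^{K+1}$ are multiplied and compared element-wise, and $|\mathbf z|=\sum_k z_k$. The convention $0\cdot\infty=0$ is used, and "measurable" means universally measurable. The length of the superdifferential of $f$ with respect to $z_k$ is written $|\partial_{z_k}f|$.

### 2.2 Stochastic process and uncertainty model

The observations $X_1,X_2,\dots$ take values in a $\sigma$-finite measure space $(\Omega_X,\mathcal F_X,\mu)$. A state in $\Omega_\Theta$ starts at a known $\theta_0$ and is updated by a measurable map, $\theta_{n+1}=\xi(\theta_n,x_{n+1})$.

For each $\theta$ and $k=0,\dots,K$, a nonempty set $\mathcal P^{(k)}_\theta$ of probability densities with respect to $\mu$ is given. The set $\mathcal P_k$ consists of the laws $\mathbb P_k$ with jointly measurable conditional densities
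$$p_{k,n}(\,\cdot\mid x_1,\dots,x_n)\in\mathcal P^{(k)}_{\theta_n},\qquad n\ge0 .$$
These densities may depend on the whole history. Dependence beyond $\theta_n$ is needed in [6] as well, since its least favorable distributions depend on the likelihoods. The hypotheses are $\mathcal H_k:\mathbb P\in\mathcal P_k$ for $k\ge1$, and the run length is measured under $\mathcal P_0$. A vector $\mathbf P=(\mathbb P_0,\dots,\mathbb P_K)$ with $\mathbb P_k\in\mathcal P_k$ is called *feasible*.

A feasible $\mathbf P$ and an initial vector $\mathbf Z_0\ge0$ define the *likelihood process*
$$\mathbf Z_{n+1}=\mathbf Z_n\,\mathbf p_n(x_{n+1}\mid x_1,\dots,x_n),\qquad \mathbf p_n=(p_{0,n},\dots,p_{K,n}).$$
It satisfies $\int\mathbf Z_n\,d\mu^n=\mathbf Z_0$.

The model is called *convex* if all $\mathcal P_\theta^{(k)}$ are convex. In a convex model, nonnegative linear combinations of likelihood processes are likelihood processes. Indeed, in each component,
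$$zp+z'p'=(z+z')\,\frac{zp+z'p'}{z+z'},\tag{2.1}$$
and the fraction, read as $p$ if $z+z'=0$, is a convex combination of $p$ and $p'$.

### 2.3 Testing policies

At each time $n\ge0$, a running test either continues (action $0$) or stops and accepts $\mathcal H_k$ (action $k$). Stopping at time $0$ is allowed, as the value formula in [6] requires. Let $\pi_{a,n}(x_1,\dots,x_n)$ be the probability, given the data, that the test reaches time $n$ and takes action $a$. Then
$$\pi_{a,n}\ge0,\qquad \sum_{a=0}^K\pi_{a,n}=\pi_{0,n-1},\qquad \pi_{0,-1}=1 .\tag{2.2}$$
Conversely, a family satisfying (2.2) almost everywhere is realized by taking action $a$ with probability $\pi_{a,n}/\sum_b\pi_{b,n}$, and stopping if the denominator vanishes.

The set $\Pi$ of randomized policies is therefore identified with the solutions of (2.2) in $\prod_n L^\infty(\mu^n)^{K+1}$. It is convex. It is also compact in the product of the weak-\* topologies, by the Banach–Alaoglu and Tychonoff theorems. Indeed, all entries lie in $[0,1]$, and (2.2) is a closed condition because it can be tested against integrable functions.

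### 2.4 Performance metrics and problem formulation

Let $\gamma(\pi,\mathbb P)$ be the expected run length, and let $\alpha_k(\pi,\mathbb P)$ be the probability of stopping and accepting a hypothesis other than $\mathcal H_k$. For $\boldsymbol\lambda\in\mathbb R^K_{\ge0}$, the unconstrained problem is
$$\inf_{\pi\in\Pi}\ \sup_{\mathbf P}\ L_{\boldsymbol\lambda}(\pi,\mathbf P),\qquad L_{\boldsymbol\lambda}(\pi,\mathbf P)=\gamma(\pi,\mathbb P_0)+\sum_{k=1}^K\lambda_k\alpha_k(\pi,\mathbb P_k),\tag{2.3}$$
where $\mathbf P$ ranges over the feasible vectors. The constrained problem is
$$\inf_{\pi\in\Pi}\ \sup_{\mathbb P_0\in\mathcal P_0}\gamma(\pi,\mathbb P_0)\quad\text{s.t.}\quad\sup_{\mathbb P_k\in\mathcal P_k}\alpha_k(\pi,\mathbb P_k)\le\overline\alpha_k,\quad k=1,\dots,K.\tag{2.4}$$

The costs of the actions, and the least cost of stopping, are
$$G_0(\mathbf z)=z_0,\qquad G_k(\mathbf z)=\sum_{i\ne0,k}z_i\quad(k\ge1),\qquad g=\min_{k\ge1}G_k .$$
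For the likelihood process $\mathbf Z$ of $\mathbf P$ started at $\mathbf z$, put
$$L_N(\pi,\mathbf Z)=\sum_{n<N}\sum_{a=0}^K\int\pi_{a,n}\,G_a(\mathbf Z_n)\,d\mu^n .$$
This is linear in $\mathbf Z$, and affine and continuous in $\pi$. As $N\to\infty$, it increases to
$$L(\pi,\mathbf Z)=z_0\gamma(\pi,\mathbb P_0)+\sum_{k=1}^K z_k\alpha_k(\pi,\mathbb P_k).$$
Thus $L_{\boldsymbol\lambda}$ is the case $\mathbf z=(1,\boldsymbol\lambda)$.

In [6], errors are defined through the terminal decision, which presupposes that there is one. The following weaker notion suffices here.

**Definition 1.** A policy $\pi$ is *closed* if $\int\pi_{0,n-1}\,g(\mathbf Z_n)\,d\mu^n\to0$ for every likelihood process. The hypotheses are *separated* if $\int g(\mathbf Z_n)\,d\mu^n\to0$ for every likelihood process.

Since $g(\mathbf z)\le z_1+\dots+z_K$, a policy that stops almost surely under all hypotheses is closed. If the hypotheses are separated, every policy is closed.

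## 3 Optimal Tests and Least Favorable Distributions

The equation system of [6], with unit weights, is
$$\begin{aligned}\rho(\mathbf z,\theta)&=\min\{g(\mathbf z),\,z_0+d(\mathbf z,\theta)\},\\ d(\mathbf z,\theta)&=\sup_{\mathbf p}D(\mathbf z,\theta;\mathbf p),\\ D(\mathbf z,\theta;\mathbf p)&=\int\rho\bigl(\mathbf z\,\mathbf p(x),\xi(\theta,x)\bigr)\,\mu(dx),\end{aligned}\tag{3.1}$$
where $\mathbf p$ ranges over $\prod_k\mathcal P_\theta^{(k)}$. It is abbreviated as $\rho=T\rho$. By substitution,
$$\rho_{\boldsymbol\lambda}(\mathbf z,\theta)=\rho\bigl((1,\boldsymbol\lambda)\mathbf z,\theta\bigr)$$
solves the system of [6] with weights $\boldsymbol\lambda$, so one function serves for all weights.

A *cost function* is a solution $\rho\ge0$ that is nondecreasing and homogeneous of degree one in $\mathbf z$, with $\rho$ and $d$ measurable. Theorem 1 provides one. Given a cost function, the *regrets* of the actions are
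$$r_0=z_0+d-\rho,\qquad r_k=G_k-\rho\quad(k\ge1).$$
They lie in $[0,|\mathbf z|]$, and at every point at least one of them vanishes. Define
$$\begin{aligned}R_N(\pi,\mathbf Z)&=\sum_{n<N}\sum_{a=0}^K\int\pi_{a,n}\,r_a(\mathbf Z_n,\theta_n)\,d\mu^n,\\ J_N(\pi,\mathbf Z)&=L_N(\pi,\mathbf Z)+\int\pi_{0,N-1}\,\rho(\mathbf Z_N,\theta_N)\,d\mu^N .\end{aligned}$$

**Definition 2.** A policy $\pi$ is *greedy for* $\mathbf Z$ if $R_N(\pi,\mathbf Z)=0$ for all $N$. A likelihood process $\mathbf Z$ is *extremal* if every $\mathbf p_n$ attains the supremum in (3.1) at $(\mathbf Z_n,\theta_n)$.

Every $\mathbf Z$ has a greedy policy: always take the first action with zero regret. A measurable maximizer in (3.1) generates an extremal process from every initial vector.

**Lemma 1.** *For all $\pi$, $\mathbf Z$ and $N$,*
$$J_N(\pi,\mathbf Z)\le\rho(\mathbf Z_0,\theta_0)+R_N(\pi,\mathbf Z),$$
*with equality if $\mathbf Z$ is extremal.*

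The proof is in Appendix A. Since $0\le\rho\le g$, letting $N\to\infty$ gives, for closed $\pi$ and extremal $\mathbf Y$,
$$L(\pi,\mathbf Y)=\rho(\mathbf Y_0,\theta_0)+\lim_N R_N(\pi,\mathbf Y)\ \ge\ \rho(\mathbf Y_0,\theta_0).\tag{3.2}$$

**Definition 3.** A feasible $\mathbf Q=(\mathbb Q_0,\dots,\mathbb Q_K)$ is *$\boldsymbol\lambda$-extremal* if its likelihood process $\mathbf Y$ started at $(1,\boldsymbol\lambda)$ is extremal. The set of policies that are greedy for $\mathbf Y$ is denoted by $\Pi^*_{\boldsymbol\lambda}(\mathbf Q)$.

Let $\sigma$ be the first $n$ with $\rho(\mathbf Y_n,\theta_n)=g(\mathbf Y_n)$. A *tie* occurs if $\sigma<\infty$ and at least two regrets vanish at $(\mathbf Y_\sigma,\theta_\sigma)$. The vector $\mathbf Q$ is *tie-free* if ties have probability zero under every law in $\mathcal P_0\cup\dots\cup\mathcal P_K$.

The least favorable distributions of [6, Theorem 8] are $\boldsymbol\lambda$-extremal. The optimal policies described in [6, Corollary 2] are the greedy policies that break ties using only the current likelihoods and state.

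## 4 Minimax Optimal Sequential Tests

Both minimax problems are solved by the following lemma, which is proven in Appendix B.

**Lemma 2.** *Let the model be convex, let $\rho$ be a cost function, and let $\mathbf Y$ be extremal with $\mathbf Y_0=\mathbf y$. Let $S\subset\mathbb R_{\ge0}^{K+1}$ be a convex set containing $\mathbf y$, and let $\ell$ be an affine function with $\rho(\cdot,\theta_0)\le\ell$ on $S$ and equality at $\mathbf y$. Then there is a policy $\pi^*$, greedy for $\mathbf Y$, such that*
$$L(\pi^*,\mathbf Z)\le\ell(\mathbf Z_0)$$
*for every likelihood process with $\mathbf Z_0\in S$.*

Theorems 1, 2 and 3 below correspond to Theorems 7, 8 and 9 of [6], and Theorem 2 is the main result. Measurability of suprema and maximizers is taken for granted in [6]. To construct a cost function, the usual setting of dynamic programming is adopted. The model is called *standard* if $\Omega_X$ and $\Omega_\Theta$ are Borel spaces, $\xi$ is Borel, and each graph $\{(\theta,P):dP/d\mu\in\mathcal P_\theta^{(k)}\}$ is analytic.

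**Theorem 1.** *In a standard model, (3.1) has a least nonnegative solution $\rho$. It is a cost function, and*
$$\rho(\mathbf z,\theta_0)\le\sup_{\mathbf Z:\,\mathbf Z_0=\mathbf z}L(\pi,\mathbf Z)\qquad\text{for all }\pi\in\Pi,\ \mathbf z\ge0.\tag{4.1}$$
*If the supremum in (3.1) is always attained, there is a measurable maximizer. If the hypotheses are separated for every initial state, $\rho$ is the only nonnegative upper semianalytic solution.*

**Theorem 2.** *Let the model be convex, let $\rho$ be a cost function, let $\boldsymbol\lambda\ge0$, and let $\mathbf Q$ be $\boldsymbol\lambda$-extremal. Then there is $\pi^*\in\Pi^*_{\boldsymbol\lambda}(\mathbf Q)$ such that*
$$L_{\boldsymbol\lambda}(\pi^*,\mathbf P)\le\rho_{\boldsymbol\lambda}(\mathbf 1,\theta_0)\le L_{\boldsymbol\lambda}(\pi,\mathbf Q)\tag{4.2}$$
*for all feasible $\mathbf P$ and all closed $\pi$. In addition:*

1. *If the hypotheses are separated, $(\pi^*,\mathbf Q)$ is a saddle point of (2.3), and every minimax optimal policy belongs to $\Pi^*_{\boldsymbol\lambda}(\mathbf Q)$.*
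2. *If $\rho$ is the least solution from Theorem 1, then $\pi^*$ solves (2.3), whether or not the hypotheses are separated.*
3. *If $\mathbf Q$ is tie-free, every policy in $\Pi^*_{\boldsymbol\lambda}(\mathbf Q)$ can serve as $\pi^*$.*

Whenever the solution of (3.1) is unique, it is the least one. Parts 2 and 3 then give the conclusion of [6, Theorem 8] for convex, tie-free models.

**Theorem 3.** *Let the model be convex and let $\rho$ be a cost function. Suppose that*
$$v=\max_{\boldsymbol\lambda\ge0}\bigl\{\rho_{\boldsymbol\lambda}(\mathbf 1,\theta_0)-\langle\boldsymbol\lambda,\overline{\boldsymbol\alpha}\rangle\bigr\}$$
*is attained at $\boldsymbol\lambda^*$, and let $\mathbf Q$ be $\boldsymbol\lambda^*$-extremal.*

1. *Some $\pi^*\in\Pi^*_{\boldsymbol\lambda^*}(\mathbf Q)$ meets the constraints in (2.4) and has worst-case expected run length at most $v$. If $\mathbf Q$ is tie-free, all policies in this set do.*
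2. *Every closed $\pi$ that meets the constraints has $\gamma(\pi,\mathbb Q_0)\ge v$. If the hypotheses are separated, or if $\rho$ is the least solution from Theorem 1, then $\pi^*$ solves (2.4) and the optimal value is $v$.*
3. *If (3.1) has a measurable maximizer, every closed $\pi$ with $\sup_{\mathbf P}L_{\boldsymbol\lambda^*}(\pi,\mathbf P)\le\rho_{\boldsymbol\lambda^*}(\mathbf 1,\theta_0)$ satisfies*
$$\begin{aligned}|\gamma(\pi,\mathbb Q_0)-v|&\le|\partial_{z_0}\rho_{\boldsymbol\lambda^*}(\mathbf 1,\theta_0)|,\\ \lambda_k^*\,|\alpha_k(\pi,\mathbb Q_k)-\overline\alpha_k|&\le|\partial_{z_k}\rho_{\boldsymbol\lambda^*}(\mathbf 1,\theta_0)|,\qquad k\ge1.\end{aligned}\tag{4.3}$$

The three proofs are in Appendices C, D and E.

## 5 Discussion

### 5.1 Convexity and ties

In [6, Appendix H], the first-order condition for a maximizer of $D$ is applied with every supergradient of the cost function. This step needs the segments toward the competing densities to be feasible. Even then, at a kink, the condition need not hold for all supergradients. These two points account for the two corrections. The first correction does not narrow the class of problems covered.

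**Corollary 1.** *In a standard model, replacing every $\mathcal P_\theta^{(k)}$ by its convex hull gives a standard model in which each policy has the same worst-case expected run length and the same worst-case error probabilities.*

The proof is in Appendix F. For arbitrary sets, (2.3) and (2.4) are thus solved by writing (3.1) for the convex hulls.

When ties occur, Lemma 2 selects the tie-breaking rule by compactness and does not give it explicitly. Section 6.1 shows that the rule may have to use more than the current likelihoods and state.

### 5.2 Termination

Suppose that $\int\sqrt{p_jp_k}\,d\mu\le\kappa<1$ for all $\theta$, all $1\le j<k\le K$, and all $p_j\in\mathcal P_\theta^{(j)}$, $p_k\in\mathcal P_\theta^{(k)}$. Then the hypotheses are separated, since $g(\mathbf z)\le\sum_{1\le j<k}\sqrt{z_jz_k}$ implies $\int g(\mathbf Z_n)\,d\mu^n=O(\kappa^n)$.

In problems of Kiefer–Weiss type, $\mathcal P_0$ contains all $\mathcal P_k$. Every policy of finite worst-case cost is then closed, so (4.2) alone proves minimax optimality, even for overlapping hypotheses.

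## 6 Examples

In all examples $K=2$, there is a single state, $\mu$ is the counting measure, and $\mathbf y=(1,\boldsymbol\lambda)=(1,2,2)$. Thus $g(\mathbf z)=\min\{z_1,z_2\}$.

In the first two examples $\Omega_X=\{1,2,3,4\}$, the set $\mathcal P^{(0)}$ contains only the uniform density, all sets are compact, and $\sum_x\sqrt{p_1(x)p_2(x)}\le0.6$. By induction, every solution of (3.1) satisfies
$$0\le\rho-T^n0\le0.6^n\sqrt{z_1z_2}.$$
Since each $T^n0$ is continuous, the solution is unique and continuous, and the supremum is always attained. Hence all assumptions of [6, Theorem 8] hold.

### 6.1 Ties cannot be broken arbitrarily

Consider the convex sets
$$\mathcal P^{(1)}=\{p:p(3)=0.1,\ p(4)=0\},\qquad\mathcal P^{(2)}=\{p:p(1)=0,\ p(2)=0.1\}.$$
For all feasible $\mathbf p$ and all $x$, $g(\mathbf y\mathbf p(x))\le0.2<p_0(x)$. Stopping after one sample is therefore strictly best, and
$$D(\mathbf y;\mathbf p)=2\sum_x\min\{p_1(x),p_2(x)\}\le0.4 .$$
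Equality holds for $q_1=(0.8,0.1,0.1,0)$ and $q_2=(0,0.1,0.1,0.8)$, so $\rho(\mathbf y)=1.4$. The greedy policies take one sample, accept $\mathcal H_1$ at $x=1$, accept $\mathcal H_2$ at $x=4$, and face a tie at $x=2,3$.

The policy that accepts $\mathcal H_1$ exactly on $\{1,2\}$ costs $1.4$ under all feasible laws and is minimax optimal. However, the points $2$ and $3$ have the same likelihood vector. A policy of the form in [6, Corollary 2] therefore accepts $\mathcal H_1$ at both with the same probability $u$. Under $p_1=(0,0.9,0.1,0)$ and $p_2=(0,0.1,0.9,0)$ it costs
$$1+2(1-u)+2u=3.$$
For this $\mathbf Q$, no policy of that form is minimax optimal.

The example also shows that (4.3) does not hold for all greedy policies, contrary to [6, Theorem 9]. Here $\rho(\mathbf z)\le z_0+0.1(z_1+z_2)$ everywhere, and the pair $p_1,p_2$ just given yields equality near $\mathbf y$. For $\overline{\boldsymbol\alpha}=(0.1,0.1)$ one can thus take $\boldsymbol\lambda^*=(2,2)$, and the right-hand sides of (4.3) vanish. Yet $u=1$ gives $\alpha_1(\pi,\mathbb Q_1)=0$.

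### 6.2 Convexity cannot be omitted

Let $\mathcal P^{(1)}=\{(1,0,0,0),(0,1,0,0)\}$ and $\mathcal P^{(2)}=\{(0.1,0.1,0.4,0.4)\}$. Again stopping after one sample is strictly best, and $q_1=(1,0,0,0)$ is a maximizer at $\mathbf y$. There are no ties, and the greedy policy accepts $\mathcal H_1$ only at $x=1$. Under the other element of $\mathcal P^{(1)}$ it costs $3.2$. Accepting $\mathcal H_1$ on $\{1,2\}$ always costs $1.4$.

### 6.3 The cost function need not be unique

Let $\Omega_X=\{1,2\}$, with no uncertainty, $p_0=(1,0)$ and $p_1=p_2=(0,1)$. Then $d(\mathbf z)=\rho(z_0,0,0)+\rho(0,z_1,z_2)$, so both $g$ and $\min\{g,z_0\}$ are cost functions. Their values at $\mathbf y$ are $2$ and $1$. The first is the least cost of a closed policy. The second is attained by a policy that takes one sample and never stops if it equals $2$. Hence closedness cannot be dropped from (4.2).

## Appendix A. Proof of Lemma 1

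One has $J_0=\rho(\mathbf Z_0,\theta_0)$. Use (2.2) in the last term of $J_n$, and integrate out $x_{n+1}$ in the last term of $J_{n+1}$. With all functions evaluated at $(\mathbf Z_n,\theta_n)$ and $\mathbf p_n$, this gives
$$\begin{aligned}J_{n+1}-J_n&=\sum_{a=0}^K\int\pi_{a,n}(G_a-\rho)\,d\mu^n+\int\pi_{0,n}D\,d\mu^n\\&=R_{n+1}-R_n-\int\pi_{0,n}(d-D)\,d\mu^n .\end{aligned}\tag{A.1}$$
All integrands are bounded in absolute value by the integrable function $|\mathbf Z_n|$. The last integral is nonnegative, and it is zero if $\mathbf Z$ is extremal. Summing over $n<N$ proves the lemma. ∎

## Appendix B. Proof of Lemma 2

For $N\ge1$ and a likelihood process $\mathbf Z$ with $\mathbf Z_0\in S$, put
$$f_{\mathbf Z,N}(\pi)=L_N(\pi,\mathbf Z)+N R_N(\pi,\mathbf Y)-\ell(\mathbf Z_0).$$
This is affine and continuous in $\pi$, affine in $\mathbf Z$, and nondecreasing in $N$.

*Step 1: each $f_{\mathbf Z,N}$ is nonpositive somewhere.* By (2.1), $\mathbf Z+N\mathbf Y$ is a likelihood process. Let $\pi$ be greedy for it. Then
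$$\begin{aligned}L_N(\pi,\mathbf Z)+NJ_N(\pi,\mathbf Y)&\le J_N(\pi,\mathbf Z+N\mathbf Y)\\&\le\rho(\mathbf Z_0+N\mathbf y,\theta_0)\\&\le\ell(\mathbf Z_0)+N\rho(\mathbf y,\theta_0).\end{aligned}\tag{B.1}$$
The first inequality holds because $L_N$ is linear and $\rho(\mathbf Z_N+N\mathbf Y_N,\theta_N)\ge N\rho(\mathbf Y_N,\theta_N)$. The second is Lemma 1. The third follows from homogeneity and from $\rho\le\ell$ at the point $(\mathbf Z_0+N\mathbf y)/(1+N)\in S$.

Since $\mathbf Y$ is extremal, Lemma 1 also gives $J_N(\pi,\mathbf Y)=\rho(\mathbf y,\theta_0)+R_N(\pi,\mathbf Y)$. Substituting this into (B.1) yields $f_{\mathbf Z,N}(\pi)\le0$.

*Step 2: one policy works for finitely many processes.* Fix $N$ and $\mathbf Z^1,\dots,\mathbf Z^m$. The vectors $\bigl(f_{\mathbf Z^j,N}(\pi)\bigr)_{j\le m}$, $\pi\in\Pi$, form a compact convex subset of $\mathbb R^m$. Suppose that it misses $(-\infty,0]^m$. A strictly separating hyperplane then gives weights $w_j\ge0$ with sum one such that $\sum_jw_jf_{\mathbf Z^j,N}>0$ on $\Pi$. This sum equals $f_{\mathbf Z,N}$ for the likelihood process $\mathbf Z=\sum_jw_j\mathbf Z^j$, which contradicts Step 1.

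*Step 3: one policy works for all processes.* By Step 2 and monotonicity in $N$, the closed sets $\{f_{\mathbf Z,N}\le0\}$ have the finite intersection property. As $\Pi$ is compact, they share a point $\pi^*$. Dropping the regret term and letting $N\to\infty$ gives $L(\pi^*,\mathbf Z)\le\ell(\mathbf Z_0)$.

Taking $\mathbf Z=\mathbf Y$ gives $0\le R_N(\pi^*,\mathbf Y)\le\ell(\mathbf y)/N$. Since $R_N$ is nondecreasing in $N$, it vanishes for all $N$. Thus $\pi^*$ is greedy for $\mathbf Y$. ∎

## Appendix C. Proof of Theorem 1

The following facts are from [2, Lemma 7.30 and Propositions 7.47, 7.48, 7.50]. A function $u$ is upper semianalytic if all sets $\{u>c\}$ are analytic. Such functions are measurable. The class is preserved by sums, minima, pointwise limits, nonnegative Borel factors, Borel substitutions, integration against Borel probability kernels, and suprema over the sections of an analytic set. For each $\varepsilon>0$, a finite supremum of this kind has a measurable $\varepsilon$-maximizer that is exact wherever the supremum is attained.

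The measure $\mu$ is equivalent to a probability measure, and $dP/d\mu(x)$ has a version that is jointly Borel in $(P,x)$, by martingale convergence along finite partitions. Hence $T$ preserves upper semianalyticity.

*Existence.* The operator $T$ is monotone and commutes with increasing limits, by monotone convergence. It also preserves monotonicity and homogeneity in $\mathbf z$. Thus $T^n0$ increases to a cost function $\rho$, which lies below every nonnegative solution. The selection property gives the measurable maximizer.

*A lower bound.* Let $u_0,u_1,\dots$ be upper semianalytic with $0\le u_n\le Tu_{n+1}$, and fix $\mathbf z$ and $\varepsilon>0$. Build $\mathbf Z$ from $\mathbf Z_0=\mathbf z$ by letting $\mathbf p_n$ come within $\varepsilon2^{-n-1}|\mathbf Z_n|$ of the supremum in $Tu_{n+1}(\mathbf Z_n,\theta_n)$. This can be done measurably, using one selector for each dyadic range of $|\mathbf Z_n|$. At $\mathbf Z_n=0$ every choice is exact.

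Define $J_n$ with $u_n$ in place of $\rho$. The computation in the first line of (A.1), together with $u_n\le Tu_{n+1}$, gives $J_{n+1}-J_n\ge-\varepsilon2^{-n-1}|\mathbf z|$. Hence, for all $\pi$ and $N$,
$$u_0(\mathbf z,\theta_0)\le L_N(\pi,\mathbf Z)+\int\pi_{0,N-1}\,u_N(\mathbf Z_N,\theta_N)\,d\mu^N+\varepsilon|\mathbf z|.\tag{C.1}$$
For $u_n=T^{\max\{N-n,0\}}0$, the integral vanishes. Taking the supremum over $\mathbf Z$, and letting $\varepsilon\to0$ and $N\to\infty$, proves (4.1).

*Uniqueness.* Let $\rho'\ge0$ be an upper semianalytic solution, and take $u_n=\rho'$ for all $n$. Let $\pi$ be greedy for the resulting $\mathbf Z$ with respect to $\rho$, so that $L_N(\pi,\mathbf Z)\le\rho(\mathbf z,\theta_0)$ by Lemma 1. Since $\rho'\le g$, separation makes the integral in (C.1) tend to zero. As $\varepsilon$, $\mathbf z$ and $\theta_0$ are arbitrary, $\rho'\le\rho$, and hence $\rho'=\rho$. ∎

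## Appendix D. Proof of Theorem 2

The left inequality in (4.2) is Lemma 2 with $S=\{(1,\boldsymbol\lambda)\}$ and constant $\ell$. The right inequality is (3.2).

If the hypotheses are separated, all policies are closed, so (4.2) is the saddle point condition. A minimax optimal $\pi$ then has $L_{\boldsymbol\lambda}(\pi,\mathbf Q)\le\rho_{\boldsymbol\lambda}(\mathbf 1,\theta_0)$ and is greedy by (3.2). This proves part 1. Part 2 follows from (4.1) and the left inequality in (4.2).

For part 3, note that outside null sets a greedy policy takes only actions of zero regret. It therefore continues until $\sigma$ and, unless there is a tie, stops at $\sigma$ with the only decision of zero regret. If $\mathbf Q$ is tie-free, all greedy policies thus have the same run length and errors as $\pi^*$ under every feasible law. ∎

## Appendix E. Proof of Theorem 3

*Part 1.* Apply Lemma 2 with $\mathbf y=(1,\boldsymbol\lambda^*)$, $S=\{(1,\boldsymbol\lambda):\boldsymbol\lambda\ge0\}$ and $\ell(1,\boldsymbol\lambda)=v+\langle\boldsymbol\lambda,\overline{\boldsymbol\alpha}\rangle$. It gives $\pi^*\in\Pi^*_{\boldsymbol\lambda^*}(\mathbf Q)$ with
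$$\gamma(\pi^*,\mathbb P_0)+\sum_{k=1}^K\lambda_k\bigl(\alpha_k(\pi^*,\mathbb P_k)-\overline\alpha_k\bigr)\le v$$
for all $\boldsymbol\lambda\ge0$ and all feasible $\mathbf P$. Setting $\boldsymbol\lambda=0$ bounds the run length, and letting $\lambda_k\to\infty$ gives the $k$th constraint. The tie-free case follows as in Appendix D.

*Part 2.* A policy that meets the constraints satisfies
$$\gamma(\pi,\mathbb P_0)\ge L_{\boldsymbol\lambda^*}(\pi,\mathbf P)-\langle\boldsymbol\lambda^*,\overline{\boldsymbol\alpha}\rangle .$$
If $\pi$ is closed, the right-hand side is at least $v$ at $\mathbf P=\mathbf Q$, by (3.2). If $\rho$ is the least solution, its supremum over $\mathbf P$ is at least $v$, by (4.1).

*Part 3.* Put $w_0=\sup_{\mathcal P_0}\gamma(\pi,\cdot)$ and $w_k=\lambda_k^*\sup_{\mathcal P_k}\alpha_k(\pi,\cdot)$. The assumption and (3.2) give
$$|\mathbf w|\le\rho_{\boldsymbol\lambda^*}(\mathbf 1,\theta_0)\le L_{\boldsymbol\lambda^*}(\pi,\mathbf Q)\le|\mathbf w| .$$
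Hence $w_0=\gamma(\pi,\mathbb Q_0)$ and $w_k=\lambda_k^*\alpha_k(\pi,\mathbb Q_k)$. Applying (3.2) to an extremal process started at $\mathbf y\mathbf z$ gives $\rho_{\boldsymbol\lambda^*}(\mathbf z,\theta_0)\le\langle\mathbf w,\mathbf z\rangle$ for all $\mathbf z$, with equality at $\mathbf 1$.

The same holds for $\overline{\mathbf w}=(v,\lambda_1^*\overline\alpha_1,\dots,\lambda_K^*\overline\alpha_K)$. For $z_0>0$ this follows from the definition of $v$ and homogeneity, and for $z_0=0$ from monotonicity. Thus $w_k$ and $\overline w_k$ both belong to $\partial_{z_k}\rho_{\boldsymbol\lambda^*}(\mathbf 1,\theta_0)$, which proves (4.3). ∎

## Appendix F. Proof of Corollary 1

The graph of the convex hulls is a countable union of Borel images of analytic sets, so it is analytic.

For fixed $\pi$, each performance metric is an increasing limit of expectations $\mathbb E\,F_N(X_1,\dots,X_N)$, where $F_N$ is bounded and can be taken to be Borel. For given $N$ and $k$, define backward
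$$F_{N,N}=F_N,\qquad F_{N,n}(x_1,\dots,x_n)=\sup_{p\in\mathcal P_{\theta_n}^{(k)}}\int F_{N,n+1}(x_1,\dots,x_n,x)\,p(x)\,\mu(dx).$$
The integral is linear in $p$, so the suprema are the same over the convex hulls. Iterated integration gives $\mathbb E\,F_N\le F_{N,0}$ under every law of the convexified model. The measurable $\varepsilon$-maximizers of Appendix C give a law of the original model with $\mathbb E\,F_N\ge F_{N,0}-N\varepsilon$. In both models, the worst-case metric therefore equals $\sup_N F_{N,0}$. ∎
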